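# Sharp trace theorems for spectral densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L\ge0$ have discrete spectrum and counting function $N$. Cipriani and Sauvageot proved that if $N\sim\varphi$ with $\varphi'/\varphi\to0$, then $\varphi(L)^{-1}$ and $N(L)^{-1}$ define hypertraces on the Lipschitz algebra of $L$. For each of these two statements we find the necessary and sufficient hypothesis. A suitable function of $L$ already exists when $\log N\sim\log\varphi$, and for the word length on every group of subexponential growth. With no growth hypothesis, we compute the largest hypertrace below the volume form of $N(L)^{-1}$ and show that it is invariant under bounded perturbations. We deduce exact criteria for all Dixmier traces, for all positive traces and for all traces.

## 1. Introduction

### 1.1 Setting

Let $L\ge0$ be self-adjoint with compact resolvent on an infinite-dimensional Hilbert space $H$. Fix an orthonormal basis with $Le_n=\lambda_ne_n$ and $\lambda_1\le\lambda_2\le\cdots$. Put
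$$N(x)=\#\{n:\lambda_n\le x\},\qquad \rho=N(L)^{-1},\qquad \rho_R=N(L+R)^{-1}\quad(R\ge0).$$
The operator $\rho$ is the *spectral weight* of [CS]. We have $\rho_R\le\rho\le\operatorname{diag}(1/n)$.

The Lipschitz algebra $\mathcal A_L$ consists of the $a\in B(H)$ that preserve $\operatorname{dom}L$ and have $[L,a]$ bounded. Its norm closure is $A_L$. A *hypertrace* is a positive functional $\phi$ on $B(H)$, not necessarily normalised, with $\phi(ab)=\phi(ba)$ for $a\in A_L$ and $b\in B(H)$.

For compact $X$, let $\mu_n(X)$ be the singular values and $\sigma_n(X)=\sum_{k\le n}\mu_k(X)$. The ideals $\mathcal L_{1,\infty}\subset\mathcal M_{1,\infty}$ are defined by $\mu_n=O(1/n)$ and $\sigma_n=O(\log n)$ respectively. A *trace* on an ideal is a linear functional with $\tau(xy)=\tau(yx)$ for $x$ bounded and $y$ in the ideal. The Dixmier traces on $\mathcal M_{1,\infty}$ are given for $X\ge0$ by
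$$\operatorname{Tr}_\omega X=\omega\big(u\mapsto\sigma_{\lfloor u\rfloor}(X)/\log(2+u)\big),$$
where $\omega$ is any dilation-invariant state on $L^\infty(0,\infty)$ that vanishes on functions of bounded support.

Call a bounded operator $T\ge0$ a **tracial density** if it satisfies the following three conditions.

- **(T1)** $T^s$ is trace class for $s>1$, and $(s-1)\operatorname{Tr}T^s\to1$ as $s\downarrow1$.
- **(T2)** $(s-1)\|[a,T^s]\|_1\to0$ as $s\downarrow1$, for every $a\in A_L$.
- **(T3)** $T\in\mathcal M_{1,\infty}$, and $\operatorname{Tr}_\omega(\,\cdot\,T)$ is a hypertrace state for every Dixmier trace.

### 1.2 Previous results

Connes [Co1] obtained hypertraces from finitely summable spectral triples. Cipriani, Guido and Scarlatti [CGS] proved the hypertrace property of $\operatorname{Tr}_\omega(\,\cdot\,|D|^{-d})$ for $(d,\infty)$-summable triples.

Under subexponential spectral growth, tracial states were constructed by Voiculescu [V] and, from heat kernels, by Goffeng, Rennie and Usachev [GRU]. The latter express these states by Dixmier traces under additional regular variation hypotheses. Hekkelman and McDonald [HM] relate the Dixmier trace state to spectral truncations under a Weyl law.

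The strongest result I know for weights built from the counting function is the following.

**Trace Theorem** (Cipriani–Sauvageot [CS, Theorem 6.1 and Corollary 6.2]). *If $N\sim\varphi$, where $\varphi$ is increasing and locally Lipschitz and $\varphi'/\varphi\to0$, then $\varphi(L)^{-1}$ and $\rho$ are tracial densities.*

They state (T3) for a subclass of Dixmier traces. Their other assertions, on the limit points of $(s-1)\operatorname{Tr}(\,\cdot\,T^s)$, follow from (T1) and (T2). Their hypothesis is equivalent to
$$N(x+1)/N(x)\to1.\tag{CS}$$
To see this, integrate $\varphi'/\varphi$ in one direction, and take $\varphi(x)=1+\int_x^{x+1}N$ in the other.

### 1.3 New results

Call $(x_j)_{j\ge1}$ a sequence of **Følner radii** if $2\le N(x_1)<N(x_2)<\cdots$ and $N(x_j+R)/N(x_j)\to1$ for every $R>0$.

**Theorem 1.** *Let $\varphi$ range over the nondecreasing functions $[0,\infty)\to(0,\infty)$.*

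*(a) Some $\varphi(L)^{-1}$ is a tracial density if and only if there are Følner radii with*
$$\log N(x_{j+1})/\log N(x_j)\to1.\tag{1}$$

*(b) There are a $\varphi$ with $\varphi(L)^{-1}\in\mathcal M_{1,\infty}$ and a Dixmier trace such that $\operatorname{Tr}_\omega(\,\cdot\,\varphi(L)^{-1})$ is a hypertrace state if and only if Følner radii exist. This holds whenever $\liminf_{x\to\infty}x^{-1}\log N(x)=0$.*

*In both cases, writing $N_j=N(x_j)$ and $N_0=1$, one may take*
$$\frac1{\varphi(x)}=\sum_{j:\,x_j\ge x}\frac{\log N_j-\log N_{j-1}}{N_j}.\tag{2}$$

**Corollary 2.** *A tracial density of the form $\varphi(L)^{-1}$ exists in each of the following cases.*

*(a) $\log N\sim h$ for a function $h$ with $h(x+1)-h(x)\to0$. This includes every $L$ for which $\log N(x)/\log x$ has a finite positive limit.*

*(b) $L$ is a word length acting on $\ell^2(\Gamma)$, where $\Gamma$ is any infinite finitely generated group of subexponential growth.*

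For comparison, (CS) requires $\log N=h+o(1)$ in (a). In (b) it requires the ball sizes to satisfy $|B_{n+1}|/|B_n|\to1$. This is asserted in [CS, §4.3], but I know no proof for general groups of intermediate growth, and it is not used here.

The next theorem concerns the canonical weight $\rho$. It makes no growth assumption.

**Theorem 3.** *Let $\tau$ be a positive trace on an ideal containing $\rho$, and let $\Omega=\tau(\,\cdot\,\rho)$.*

*(a) The norm limit*
$$\Omega^\infty_L=\lim_{R\to\infty}\tau\big(\,\cdot\,N(L+R)^{-1}\big)$$
*exists and is the largest hypertrace dominated by $\Omega$. Its restriction to $A_L$ is the largest positive tracial functional dominated by $\Omega|_{A_L}$.*

*(b) $\Omega$ is a hypertrace $\iff$ $\Omega$ is tracial on $\mathcal A_L$ $\iff$ $\tau(\rho_R)=\tau(\rho)$ for all $R$.*

*(c) If $D=D^*$ with $|D|=L$, and $V=V^*$ is bounded, then $\Omega^\infty_{|D+V|}=\Omega^\infty_{|D|}$.*

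For the last theorem put
$$d_n(R)=\frac1{N(\lambda_n)}-\frac1{N(\lambda_n+R)},\qquad \delta_j(R)=\sum_{2^j\le n<2^{j+1}}d_n(R)\in[0,1].$$

**Theorem 4.**

*(a) $\operatorname{Tr}_\omega(\,\cdot\,\rho)$ is a hypertrace for every Dixmier trace $\iff$ $\rho$ satisfies (T2) $\iff$ $\frac1J\sum_{j<J}\delta_j(R)\to0$ for every $R$. Moreover, $\rho$ is a tracial density if and only if*
$$\sum_{k\le n}\frac1{N(\lambda_k+R)}\sim\log n\quad\text{for every }R.$$

*(b) $\tau(\,\cdot\,\rho)$ is a hypertrace for every positive trace $\tau$ on $\mathcal L_{1,\infty}$ if and only if $\sup_i\frac1J\sum_{j<J}\delta_{i+j}(R)\to0$ for every $R$.*

*(c) The following are equivalent:*

- *$\tau(ab\rho)=\tau(ba\rho)$ for all $a\in\mathcal A_L$, all $b\in B(H)$ and all traces $\tau$ on $\mathcal L_{1,\infty}$, continuous or not;*
- *$[\rho,a]$ is trace class for all $a\in\mathcal A_L$;*
- *there is a summable sequence $g_n\ge0$ such that, for all $m,n$,*
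$$|N(\lambda_m)^{-1}-N(\lambda_n)^{-1}|\le(1+|\lambda_m-\lambda_n|)(g_m+g_n).\tag{3}$$

Section 6 shows that (CS) is strictly stronger than the condition in (b), which is strictly stronger than the Cesàro condition in (a). It also verifies (b) for p.c.f. fractals in the lattice case, including the Sierpiński gasket, where (CS) fails. Only the non-lattice case is treated in [CS].

**Scope.** The necessity statements refer to the whole Lipschitz algebra, which is the algebra in the Trace Theorem. By Lemma 6, the hypertraces obtained are hypertraces for every spectral triple $(\mathcal A,H,D)$ with $|D|=L$, even if the commutators $[|D|,a]$ are unbounded.

**Kernels.** In [CS] the kernel of $L$ may be infinite-dimensional, and it is ignored both in $N$ and in the weights. To treat that setting, restrict $L$ to $PH=(\ker L)^\perp$. For $a\in\mathcal A_L$, the operator $Pa(1-P)=(L|_{PH})^{-1}[L,a](1-P)$ is compact. So $[P,a]$ is compact, and $P\mathcal A_LP=\mathcal A_{L|PH}$. Compact operators contribute nothing to (T2) when $(s-1)\operatorname{Tr}T^s$ is bounded. They contribute nothing to $\tau(\,\cdot\,T)$ when $\tau$ is positive and vanishes on finite-rank operators. Hence Theorems 1 and 4(a,b) carry over, as does Theorem 3(a,b) for such $\tau$.

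## 2. The largest hypertrace below a monotone weight

The following framework treats singular traces and zeta residues together.

Let $I$ be a nonempty set and let $\mathfrak M=\ell^\infty(I,B(H))$, which contains $B(H)$ as the constant families. Let $\tau$ be a positive trace on a two-sided ideal $\mathcal J\subset\mathfrak M$. No normality is assumed. We use two cases:

- $I$ is a point;
- $\mathcal J=\{y:\sup_\alpha\|y_\alpha\|_1<\infty\}$ and $\tau(y)=\lim_{\mathcal U}\operatorname{Tr}y_\alpha$, for an ultrafilter $\mathcal U$ on $I$.

As in any von Neumann algebra, $0\le S\le T\in\mathcal J$ implies $S\in\mathcal J$. For $S\in\mathcal J_+$, the functional $\phi_S(x)=\tau(xS)$ on $\mathfrak M$ is positive and has norm $\tau(S)$. Also
$$\phi_S(ax-xa)=\tau(x[S,a]).\tag{4}$$

A *monotone weight* is an element $T=\operatorname{diag}(t_n)\in\mathcal J$ with $t_1\ge t_2\ge\dots\ge0$. The $t_n$ are functions on $I$, and inequalities between them are pointwise. For integers $r\ge1$ define
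$$\kappa_r(n)=\Big\lceil\frac nr+\Big(1-\frac1r\Big)N(\lambda_n+r)\Big\rceil,\qquad T^{(r)}=\operatorname{diag}(t_{\kappa_r(n)}).$$

**Theorem 5.** *Let $T$ be a monotone weight.*

*(a) The functionals $\phi_{T^{(r)}}$ decrease, and converge in norm to a positive functional $\phi^\infty\le\phi_T$. It satisfies $\phi^\infty(ax)=\phi^\infty(xa)$ for $a\in A_L$ and $x\in\mathfrak M$.*

*(b) Let $B$ be $A_L$ or $B(H)$. If $0\le\psi\le\phi_T|_B$ and $\psi(ab)=\psi(ba)$ for $a\in A_L$, $b\in B$, then $\psi\le\phi^\infty|_B$.*

*(c) The following are equivalent:*

1. *$\phi_T$ is tracial on $\mathcal A_L$;*
2. *$\tau(T^{(r)})=\tau(T)$ for all $r$;*
3. *$\tau(|[T,a]|)=0$ for all $a\in A_L$;*
4. *$\phi_T|_{B(H)}$ is a hypertrace.*

We need three lemmas. Write $P_E$ for the projection onto the closed span of $\{e_n:n\in E\}$. Call $a\in B(H)$ *$r$-block diagonal* if there is a partition of $\mathbb N$ into intervals $E$ such that $\lambda_n$ varies by at most $r$ on each $E$ and $a$ commutes with each $P_E$.

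The first lemma is the standard Fejér approximation; compare [Br].

**Lemma 6.** *$A_L$ is the closed linear span of the $r$-block diagonal operators, $r\ge1$. If $D=D^*$ and $|D|=L$, then $A_L$ contains every bounded $a$ that preserves $\operatorname{dom}D$ and has $[D,a]$ bounded.*

*Proof.* Given a partition as above, $L$ is a bounded perturbation of an operator that is scalar on each block. So block diagonal operators lie in $\mathcal A_L$.

Now let $D$ and $a$ be as stated; the case $D=L$ is allowed. Then $t\mapsto e^{itD}ae^{-itD}$ is norm continuous. Let $a_r$ be its integral against the Fejér kernel with Fourier transform $(1-|x|/r)_+$. Then $a_r\to a$ in norm.

The operator $a_r$ has no matrix entries between eigenspaces of $D$ whose eigenvalues differ by $r$ or more. Since $||\mu|-|\nu||\le|\mu-\nu|$, the same is true for $L$. With $Q_k=1_{[kr,(k+1)r)}(L)$ for $k\ge0$, we get
$$a_r=\sum_{k\text{ even}}(Q_k+Q_{k+1})a_r(Q_k+Q_{k+1})+\sum_{k\text{ odd}}(Q_ka_rQ_{k+1}+Q_{k+1}a_rQ_k).$$
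Both sums are bounded and $2r$-block diagonal. ∎

**Lemma 7.** *We have $n=\kappa_1(n)\le\kappa_r(n)\le N(\lambda_n+r)$, and so $0\le\lambda_{\kappa_r(n)}-\lambda_n\le r$. The number $\kappa_r(n)$ is nondecreasing in $n$ and in $r$, and $\kappa_r(n+r)>\kappa_r(n)$. For $q,r\ge2$,*
$$\kappa_q\circ\kappa_r\le\kappa_{qr}.$$

*Proof.* All but the last assertion follow from the definition and $N(\lambda_n+r)\ge n$.

For integers $K\ge n$ let
$$F_r(n,K)=\lceil n/r+(1-1/r)K\rceil=K-\lfloor(K-n)/r\rfloor.$$
This is nondecreasing in $n$ and in $K$. Take $K=N(\lambda_n+qr)$ and $m=\kappa_r(n)$, so that $m\le F_r(n,K)$. Since $\lambda_m+q\le\lambda_n+r+q\le\lambda_n+qr$,
$$\kappa_q(m)\le F_q(F_r(n,K),K)=K-\big\lfloor\lfloor(K-n)/r\rfloor/q\big\rfloor=\kappa_{qr}(n).\qquad∎$$

In particular each $T^{(r)}$ is a monotone weight, and $T=T^{(1)}\ge T^{(2)}\ge\cdots$.

**Lemma 8.** *Let $S$ be a monotone weight, let $r\ge2$, and let $a$ be $r$-block diagonal. Then for $x\in\mathfrak M$,*
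$$|\phi_S(ax-xa)|\le2\|a\|\|x\|\Big(\tau(S-S^{(r)})+\frac{\tau(S)}{r-1}\Big).$$

*Proof.* Write $S=\operatorname{diag}(s_n)$. For each block $E=\{p+1,\dots,q\}$ of the partition, put
$$h=\lfloor(q-p-1)/r\rfloor,\qquad j=q-h.$$
Let $C\in\mathfrak M$ act on $P_EH$ as the scalar $s_j$. Then $C$ commutes with $a$.

For $n\in E$ we have $N(\lambda_n+r)\ge q$, so $\kappa_r(n)\ge F_r(p+1,q)=j$. Thus $S^{(r)}\le C$. All these operators are diagonal, so
$$X:=(S-C)_+\le S-S^{(r)}.$$

Within $E$, the operator $Y:=(C-S)_+$ is supported on the $h$ indices in $(j,q]$, and its entries there are at most $s_j$. For $1\le i\le r-1$, let $w_i$ be the partial isometry that, in each block, sends $e_n$ to $e_{n-ih}$ for $j<n\le q$ and kills the other basis vectors.

The ranges of the $w_i$ are mutually orthogonal. They involve only indices in $(q-rh,j]\subset(p,j]$, where $s_n\ge s_j$. Hence $\sum_iw_iYw_i^*\le S$. It follows that $Y\in\mathcal J$ and $(r-1)\tau(Y)\le\tau(S)$.

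Therefore $C=S-X+Y\in\mathcal J$ and $\|\phi_S-\phi_C\|\le\tau(X)+\tau(Y)$. Finally, $\phi_C(ax-xa)=0$ by (4). ∎

*Proof of Theorem 5.* (a) For $r\le r'$, the functional $\phi_{T^{(r)}}-\phi_{T^{(r')}}$ is positive with norm $\tau(T^{(r)})-\tau(T^{(r')})$. This gives norm convergence.

Let $a$ be $r_0$-block diagonal, $r\ge\max(r_0,2)$ and $q\ge2$. Lemma 7 gives $(T^{(q)})^{(r)}\ge T^{(qr)}$. So Lemma 8 yields
$$|\phi_{T^{(q)}}(ax-xa)|\le2\|a\|\|x\|\Big(\tau(T^{(q)})-\tau(T^{(qr)})+\frac{\tau(T)}{r-1}\Big).$$
Let $q\to\infty$ and then $r\to\infty$. We obtain $\phi^\infty(ax-xa)=0$. Lemma 6 extends this to all $a\in A_L$.

(b) Fix $r$. For $1\le i\le r$, put $v_ie_n=e_{\kappa_r(n)}$ if $n\equiv i\pmod r$, and $v_ie_n=0$ otherwise. By Lemma 7, each $v_i$ is a partial isometry in $\mathcal A_L$, with $\|[L,v_i]\|\le r$. Moreover
$$\sum_iv_i^*v_i=1,\qquad\sum_iv_i^*Tv_i=T^{(r)}.$$
For $b\in B_+$ it follows that
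$$\psi(b)=\sum_i\psi(bv_i^*v_i)=\sum_i\psi(v_ibv_i^*)\le\sum_i\tau(v_ibv_i^*T)=\phi_{T^{(r)}}(b).$$
Now let $r\to\infty$.

(c) If 1 holds, apply (b) to $\psi=\phi_T|_{A_L}$ and evaluate at the identity. This gives 2.

If 2 holds, then $\phi_T=\phi^\infty$ on $\mathfrak M$. By (a) and (4), $\tau(x[T,a])=0$ for all $x\in\mathfrak M$. Polar decomposition in $\mathfrak M$ gives 3.

The bound $|\tau(b[T,a])|\le\|b\|\,\tau(|[T,a]|)$ shows that 3 implies 4. Clearly 4 implies 1. ∎

We will use the following observation. If $\gamma:\mathbb N\to\mathbb N$ is strictly increasing with range $E$, then conjugation by the isometry $e_n\mapsto e_{\gamma(n)}$ gives
$$\tau(\operatorname{diag}(t_{\gamma(n)}))=\tau(P_ET).\tag{5}$$

Theorem 5 also shows what (CS) itself characterises.

**Corollary 9.** *(CS) holds if and only if, for all $(I,\mathcal J,\tau)$, every monotone weight $T$ for which $\phi_T$ kills the finite-rank operators gives a hypertrace.*

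In particular, under (CS), $\tau(\,\cdot\,f(L))$ is a hypertrace for every nonincreasing $f\ge0$ and every positive trace $\tau$, on any ideal containing $f(L)$, that vanishes on finite-rank operators.

*Proof.* Under (CS) we have $n\le\kappa_r(n)\le N(\lambda_n+r)\sim N(\lambda_n-1)<n$. So $\kappa_r(n)\sim n$.

Fix $k\ge2$. By (5) and monotonicity, the multiples of $k$ have the least $\phi_T$-mass among the residue classes mod $k$. Let $\gamma$ enumerate the non-multiples of $k$. Then $\kappa_r(n)\le\gamma(n)$ for all but finitely many $n$, so (5) gives $\tau(T^{(r)})\ge(1-1/k)\tau(T)$. Let $k\to\infty$ and apply Theorem 5(c).

If (CS) fails, choose $\varepsilon>0$ and $y_j\to\infty$ with $N(y_j+1)\ge(1+2\varepsilon)N(y_j)$. Put $m_j=\lfloor(1+\varepsilon)N(y_j)\rfloor$ and $T_j=m_j^{-1}P_{[1,m_j]}$, and use a free ultrafilter on $I=\mathbb N$. Choose $r$ with $(1-1/r)(1+2\varepsilon)>1+\varepsilon$. Then $n>N(y_j)$ implies $\kappa_r(n)>m_j$. Hence $\tau(T^{(r)})\le(1+\varepsilon)^{-1}<1=\tau(T)$. ∎

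## 3. A criterion for tracial densities

The next two facts are known; see [LSS] and [Co2, IV.2.β]. We include short proofs.

**Lemma 10.**

*(a) Let $D_n\ge0$ be nondecreasing and $O(\log n)$. Then $\omega(D_{\lfloor u\rfloor}/\log(2+u))=c$ for all $\omega$ if and only if $D_n/\log n\to c$.*

*(b) Let $t_1\ge t_2\ge\dots\ge0$ have partial sums $\sigma_n$. Then $(s-1)\sum_nt_n^s\to1$ as $s\downarrow1$ if and only if $\sigma_n\sim\log n$.*

*Proof.* (a) Suppose $D_{n_j}/\log n_j\to c'$. Consider the normalised means for the measure $du/u$ on $[n_j,n_j\log n_j]$. Any weak\* cluster point is an admissible $\omega$, and it gives a value at least $c'$. The intervals $[n_j/\log n_j,n_j]$ likewise give an $\omega$ with value at most $c'$. So if all values equal $c$, then $c'=c$. The converse is immediate.

(b) Either condition forces $t_n\to0$. Put $\nu(u)=\#\{n:t_n\ge e^{-u}\}$ and $\beta(u)=\sigma_{\nu(u)}$. Then $\sum_n t_n^s=\int e^{-(s-1)u}\,d\beta(u)$. By Karamata's Tauberian theorem, the first condition is equivalent to $\beta(u)\sim u$.

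We have $\sigma_{\lfloor e^u\rfloor}\le\beta(u)+1$ and $\nu(u)\le e^u\beta(u)$. Under either condition, the second inequality gives $\log\nu(u)\le(1+o(1))u$. So for each $\varepsilon>0$ and all large $u$,
$$\sigma_{\lfloor e^u\rfloor}-1\le\beta(u)\le\sigma_{\lfloor e^{(1+\varepsilon)u}\rfloor}.$$
The equivalence follows. ∎

Let $T=\operatorname{diag}(t_n)\in B(H)$ be nonnegative and nonincreasing, with $(s-1)\operatorname{Tr}T^s$ bounded on $I=(1,2]$. Apply Theorem 5(c) to the family $((s-1)T^s)_{s\in I}$, for every ultrafilter converging to $1$. This gives
$$\text{(T2)}\iff(s-1)\operatorname{Tr}\big(T^s-(T^{(r)})^s\big)\to0\ \text{ for every }r.\tag{6}$$

**Proposition 11.** *For $T=\operatorname{diag}(t_n)\in B(H)$ with $t_1\ge t_2\ge\dots\ge0$,*
$$\text{(T1) and (T2)}\iff\sigma_n(T^{(r)})\sim\log n\text{ for every }r\ge1\iff\text{(T3)}.$$

*Proof.* The first equivalence follows from (6) and Lemma 10(b). By Theorem 5(c), (T3) says that $T\in\mathcal M_{1,\infty}$ and $\operatorname{Tr}_\omega T^{(r)}=1$ for all $\omega$ and $r$. Now use Lemma 10(a). ∎

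## 4. Proofs of Theorem 1 and Corollary 2

### Sufficiency in Theorem 1

Let $(x_j)$ be Følner radii and put $c_j=\log N_j-\log N_{j-1}$. Let $T=\varphi(L)^{-1}$ with $\varphi$ as in (2). Its entries are $t_n=\sum_{j:N_j\ge n}c_j/N_j$. Since $c_j=\int_{N_{j-1}}^{N_j}dy/y$,
$$\sigma_n(T)=\sum_jc_j\min(1,n/N_j)\le\int_1^\infty\min(1,n/y)\frac{dy}y=1+\log n.\tag{7}$$
In particular the series (2) converges and $T\in\mathcal M_{1,\infty}$.

Fix $r$ and write $N(x_j+r)=(1+\varepsilon_j)N_j$, so that $\varepsilon_j\to0$. Note that $(1-r\varepsilon_j)N_j$ is an integer. If $n\le(1-r\varepsilon_j)N_j$, then $\lambda_n\le x_j$ and
$$\frac nr+\Big(1-\frac1r\Big)N(\lambda_n+r)\le N_j\Big(\frac1r-\varepsilon_j+\Big(1-\frac1r\Big)(1+\varepsilon_j)\Big)\le N_j.$$
So $\kappa_r(n)\le N_j$ for these $n$. Consequently
$$\sigma_{N_J}(T^{(r)})\ge\sum_{j\le J}c_j(1-r\varepsilon_j)=(1-o(1))\log N_J.\tag{8}$$

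Suppose (1) holds. Then (7), (8) and monotonicity in $n$ give $\sigma_n(T^{(r)})\sim\log n$. By Proposition 11, $T$ is a tracial density.

Without (1), let $\omega$ be a cluster point of the normalised $du/u$-means on $[N_J,N_J\log N_J]$. Then (7) and (8) give $\operatorname{Tr}_\omega T^{(r)}=1$ for every $r$. By Theorem 5(c), $\operatorname{Tr}_\omega(\,\cdot\,T)$ is a hypertrace state.

### Necessity in Theorem 1(b)

Suppose there are no Følner radii. By a diagonal argument, there are $R,\varepsilon>0$ with $N(x+R)>(1+\varepsilon)N(x)$ for all large $x$. Iterating gives $\liminf x^{-1}\log N(x)>0$, which proves the last sentence of (b).

Iterating also gives an $r\ge2$ with $N(\lambda_n+r)\ge4n$ for all $n$. Then $\kappa_r(n)\ge2n$, so every monotone weight satisfies
$$T^{(r)}\le\operatorname{diag}(t_{2n})\le\operatorname{diag}(t_{2n-1}).$$
By (5), $\tau(T^{(r)})\le\tau(T)/2$. By Theorem 5(c), $\phi_T$ can be a hypertrace only if it is zero.

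### Necessity in Theorem 1(a)

Consider the following condition.

**(F)** For all $R>0$ and $\varepsilon\in(0,1)$, and every sufficiently large integer $p$, there is an $x$ with $p\le N(x)\le p^{1+\varepsilon}$ and $N(x+R)\le(1+\varepsilon)N(x)$.

Condition (F) yields Følner radii satisfying (1). Indeed, let $p_2<p_3<\cdots$ be thresholds for $(R,\varepsilon)=(k,1/k)$, and choose $x_1$ with $N(x_1)\ge p_2\ge2$. Given $x_j$, obtain $x_{j+1}$ from (F) with $p=N(x_j)+1$ and the largest $k$ such that $p_k\le p$.

It remains to prove (F) when $T=\varphi(L)^{-1}=\operatorname{diag}(t_n)$ is a tracial density. Put $w_m=t_m-t_{m+1}\ge0$. Since $\sigma_n(T)\sim\log n$, we have $nt_n\le2(\sigma_n(T)-\sigma_{\lfloor n/2\rfloor}(T))=o(\log n)$. Therefore
$$\sum_{m\le n}mw_m=\sigma_n(T)-nt_{n+1}\sim\log n.\tag{9}$$

Suppose (F) fails for some $R,\varepsilon$ and infinitely many $p$. Fix $r\ge2R$ with $(1-1/r)(1+\varepsilon)\ge1$. For such a $p$, put $n=\lfloor p^{1+\varepsilon}\rfloor$.

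Let $2p\le m\le n$ with $w_m>0$. Then $\lambda_m<\lambda_{m+1}$, so $N(\lambda_m)=m$. We have
$$N(\lambda_m+R)>(1+\varepsilon)m,\qquad N(\lambda_m-R)<\frac m{1+\varepsilon},$$
because otherwise $x=\lambda_m$ or $x=\lambda_m-R$, respectively, would satisfy (F) for this $p$.

If $m/(1+\varepsilon)<k\le m$, it follows that $\lambda_k>\lambda_m-R$. Hence
$$\kappa_r(k)\ge(1-1/r)N(\lambda_m+R)>m.$$
There are at least $\varepsilon m/2$ such integers $k$. Using (9), we get
$$\sigma_n(T)-\sigma_n(T^{(r)})=\sum_{k\le n}\ \sum_{k\le m<\kappa_r(k)}w_m\ \ge\ \frac\varepsilon2\sum_{m=2p}^nmw_m\ \sim\ \frac{\varepsilon^2}2\log p.$$
By Proposition 11 the left side is $o(\log p)$. This contradiction completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Put $g=\log N$. In both cases we claim that
$$g(x+Rg(x))\sim g(x)\quad\text{for every }R>0.\tag{10}$$
Let $m=\lceil Rg(x)\rceil$. In case (a), $g(x+m)\sim h(x+m)=h(x)+o(m)\sim g(x)$. In case (b), ball sizes are submultiplicative, so $g(x+m)\le g(x)+g(m)=g(x)+o(m)$. This proves (10).

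We now verify (F). Let $y=\lambda_p$. Then $g(y-1)<\log p\le g(y)$, so (10) gives $g(y)\sim\log p$. Put $k=\lfloor g(y)\rfloor$. By (10),
$$\sum_{i=0}^{k-1}\big(g(y+(i+1)R)-g(y+iR)\big)=o(k).$$
So some $x=y+iR$ with $0\le i<k$ has $g(x+R)-g(x)=o(1)$. It also has $\log p\le g(x)\le(1+o(1))\log p$. Thus (F) holds, and Theorem 1(a) applies. ∎

## 5. The spectral weight

For $r\ge2$, Lemma 7 gives
$$(1-1/r)N(\lambda_n+r)\le\kappa_r(n)\le N(\lambda_{\kappa_r(n)})\le N(\lambda_n+r).$$
Hence
$$\rho_r\le\rho^{(r)}\le\frac r{r-1}\,\rho_r.\tag{11}$$

### Proof of Theorem 3

The operators $\rho_R$ decrease in $R$. So (11) and Theorem 5 give (a) and (b).

For (c), put $D'=D+V$ and $c=\|V\|$. By the Rellich–Kato theorem [Ka, VII, Theorem 3.9], the family $D+tV$, $0\le t\le1$, has an orthonormal eigenbasis whose vectors and eigenvalues depend analytically on $t$. The derivative of each eigenvalue is a diagonal matrix entry of $V$. So $D$ and $D'$ have orthonormal eigenbases $(\xi_n)$ and $(\xi_n')$ whose eigenvalues satisfy $|\nu_n-\nu_n'|\le c$.

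The unitary $U\xi_n=\xi_n'$ preserves $\operatorname{dom}D=\operatorname{dom}D'$. The commutator
$$[D,U]=U\operatorname{diag}_\xi(\nu_n'-\nu_n)-VU$$
is bounded, so $U\in A_L$ by Lemma 6.

Let $N'$ and $\rho_R'$ be the objects associated with $|D'|$. Then $N(x-c)\le N'(x)\le N(x+c)$. For $R\ge2c$ this gives
$$\rho_{R+2c}\le U^*\rho_R'U\le\rho_{R-2c}.$$
In particular $\rho_R'$ lies in the domain of $\tau$ for these $R$, so the limit defining $\Omega^\infty_{|D'|}$ makes sense. For $b\ge0$,
$$\Omega^\infty_{|D'|}(b)=\lim_R\tau(U^*bU\,U^*\rho_R'U)=\Omega^\infty_L(U^*bU)=\Omega^\infty_L(b),$$
where the last step uses (a). ∎

### Proof of Theorem 4(a)

Put $D_n(R)=\sum_{k\le n}d_k(R)=\sigma_n(\rho)-\sigma_n(\rho_R)$. The Cesàro condition on $\delta_j(R)$ says exactly that $D_n(R)=o(\log n)$. By Theorem 3(b) and Lemma 10(a), this holds for all $R$ if and only if every Dixmier trace gives a hypertrace.

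By (6) and (11), $\rho$ satisfies (T2) if and only if
$$Z_R(s):=\operatorname{Tr}(\rho^s-\rho_R^s)=o\big((s-1)^{-1}\big)\quad\text{for every }R.$$
For $0\le v\le u\le1/k$ we have $(u-v)^s\le u^s-v^s\le sk^{1-s}(u-v)$. Hence
$$\sum_kd_k(R)^s\le Z_R(s)\le s\sum_kk^{1-s}d_k(R)=s(s-1)\int_1^\infty D_{\lfloor y\rfloor}(R)\,y^{-s}\,dy.$$

Suppose $D_n(R)=o(\log n)$. Since $\int_1^\infty y^{-s}\log y\,dy=(s-1)^{-2}$, the right side is $o((s-1)^{-1})$.

Conversely, suppose $Z_R(s)=o((s-1)^{-1})$. Hölder's inequality with $s=1+1/\log n$ gives
$$D_n(R)\le n^{1-1/s}Z_R(s)^{1/s}\le e\,(1+Z_R(s))=o(\log n).$$

The last assertion of (a) follows from Proposition 11, (11) and $\sigma_n(\rho)\le1+\log n$. ∎

### Proof of Theorem 4(b)

By [SSUZ] (see also [PT]), the positive traces on $\mathcal L_{1,\infty}$ are exactly those given for $X\ge0$ by
$$\tau(X)=c\,\theta\Big(\Big(\sum_{2^j\le n<2^{j+1}}\mu_n(X)\Big)_{j\ge0}\Big),$$
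where $c\ge0$ and $\theta$ is a Banach limit. For such a trace, $\tau(\rho)-\tau(\rho_R)=c\,\theta((\delta_j(R))_j)$.

By Lorentz's theorem [Lo], all Banach limits vanish on a bounded sequence if and only if its averages over $J$ consecutive terms tend to zero uniformly. Now apply Theorem 3(b). ∎

### Proof of Theorem 4(c)

A positive $X\in\mathcal L_{1,\infty}$ is annihilated by all traces if and only if $\sigma_n(X)=O(1)$, that is, if and only if it is trace class. This is a case of the description of commutator subspaces in [DFWW]. Together with the identity $\tau((ab-ba)\rho)=\tau(b[\rho,a])$ and polar decomposition, it shows that the first two conditions are equivalent.

The rest adapts the description, due to Pisier and Shlyakhtenko [PS], of the Schur multipliers from the compact operators to the trace class. Write $u_n=N(\lambda_n)^{-1}$.

Assume (3), and let $a\in\mathcal A_L$. Put $z_{mn}=|a_{mn}|+|[L,a]_{mn}|$. Every row and column of $z$ has $\ell^2$-norm at most $K=\|a\|+\|[L,a]\|$. By (3),
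$$|[\rho,a]_{mn}|\le(g_m+g_n)z_{mn}.$$
So the matrix of $[\rho,a]$ splits as $X+Y$, with $|X_{mn}|\le g_mz_{mn}$ and $|Y_{mn}|\le g_nz_{mn}$. Write $X$ as the sum of its rows and $Y$ as the sum of its columns. This gives $\|[\rho,a]\|_1\le2K\sum_ng_n$.

Conversely, assume that $[\rho,a]$ is trace class for all $a\in\mathcal A_L$. For $b\in B(H)$ define the weak integral
$$Gb=\int_0^\infty e^{-t}e^{itL}be^{-itL}\,dt,\qquad\text{so that}\qquad(Gb)_{mn}=\frac{b_{mn}}{1-i(\lambda_m-\lambda_n)}.$$
Then $\|Gb\|\le\|b\|$, and $Gb\in\mathcal A_L$ with $i[L,Gb]=Gb-b$. By the closed graph theorem, $b\mapsto[\rho,Gb]$ is bounded into the trace class. So $W(b,c)=\operatorname{Tr}([\rho,Gb]c)$ is a bounded bilinear form on $B(H)$.

The noncommutative Grothendieck inequality [Ha] provides states $\chi_1,\dots,\chi_4$ with
$$|W(b,c)|\le\|W\|\big(\chi_1(b^*b)+\chi_2(bb^*)\big)^{1/2}\big(\chi_3(c^*c)+\chi_4(cc^*)\big)^{1/2}.$$
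Let $e_{mn}$ be the matrix units, and put $g_n=\sqrt2\,\|W\|\sum_i\chi_i(e_{nn})$. This sequence is summable. Taking $b=e_{mn}$ and $c=e_{nm}$ gives
$$\frac{|u_m-u_n|}{|1-i(\lambda_m-\lambda_n)|}\le g_m+g_n,$$
which implies (3). ∎

## 6. Examples

### 6.1 Log-periodic Weyl laws

**Proposition 12.** *Suppose $N(x)=(G(\log x)+o(1))x^d$, where $d>0$ and $G$ is periodic with $0<\inf G\le\sup G<\infty$. Then $\tau(\,\cdot\,\rho)$ is a nonzero hypertrace for every nonzero positive trace $\tau$ on $\mathcal L_{1,\infty}$. If $G$ is discontinuous, then (CS) fails.*

Laplacians on p.c.f. self-similar sets, with a regular harmonic structure and a Bernoulli measure, have such asymptotics in the lattice case [KL, Theorem 2.4]. For the standard Laplacian on the Sierpiński gasket, $G$ is discontinuous [Ki, Chapter 4].

*Proof.* We have $\lambda_n\asymp n^{1/d}$ and $\mu_n(\rho)\asymp1/n$. So $\tau(\rho)>0$.

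Let $\log q>0$ be a period of $G$. The functions $M_k(x)=q^{-kd}N(q^kx)$ converge to $\Phi(x)=G(\log x)x^d$, uniformly on compact subsets of $(0,\infty)$. So $\Phi$ is nondecreasing and right-continuous. At a jump $x$ of $\Phi$,
$$N(q^kx)/N(q^kx-1)\to\Phi(x)/\Phi(x-)>1,$$
so (CS) fails if there is a jump.

Fix $R$ and put $h_k=Rq^{-k}$. There is a constant $C$ such that, for large $k$,
$$\sum_{q^k<\lambda_n\le q^{k+1}}d_n(R)\le C\int_{(1,q]}\big(M_k(x+h_k)-M_k(x)\big)\,dM_k(x).\tag{12}$$
Both the integrand and the total mass of $dM_k$ on $(1,q]$ are bounded uniformly in $k$.

Given $\varepsilon>0$, choose $1=y_0<\dots<y_l=q+1$ so that $\Phi$ oscillates by at most $\varepsilon$ on each $[y_{i-1},y_i)$. Outside the intervals $[y_i-h_k,y_i)$, the integrand is at most $\varepsilon+o(1)$. The $dM_k$-measure of each of these intervals is at most
$$M_k(y_i-)-M_k(y_i-2h_k)=\Phi(y_i-)-\Phi(y_i-2h_k)+o(1)\to0.$$
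So (12) tends to zero.

Each dyadic range of indices meets boundedly many of the ranges in (12). Hence $\delta_j(R)\to0$, and Theorem 4(b) applies. ∎

### 6.2 The conditions are distinct

Let $E$ be a set of nonnegative integers. For $2^j\le n<2^{j+1}$ put
$$\lambda_n=\begin{cases}2^{j+1}-1/n,&j\in E,\\ n,&j\notin E.\end{cases}$$
The spectrum is simple, $n\le\lambda_n\le2n$, and $\rho=\operatorname{diag}(1/n)$.

Let $R\ge1$. If $j\notin E$, then $n\le N(\lambda_n+R)\le n+R$. If $j\in E$, then $2^{j+1}-1\le N(\lambda_n+R)\le2^{j+1}+R$. Hence
$$\delta_j(R)=(\log2-\tfrac12)\,1_E(j)+o(1).$$
Also $N(2^{j+1})\ge2N(2^{j+1}-1)$ for $1\le j\in E$. We conclude:

- (CS) holds if and only if $E$ is finite.
- All positive traces on $\mathcal L_{1,\infty}$ give hypertraces if and only if $E$ has upper Banach density zero.
- All Dixmier traces give hypertraces if and only if $E$ has density zero. In that case $\rho$ is a tracial density.

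The set of squares separates the first two conditions. The set of integers in $\bigcup_k[k^3,k^3+k]$ separates the last two.

If $E$ contains every $j$, then for every Dixmier trace $\Omega(1)=1$, while $\Omega_L^\infty(1)=1/(2\log2)$. So $\Omega$ is not tracial, although the spectrum is simple and grows linearly. Corollary 2(a) still provides a tracial density.

### 6.3 A threshold for arbitrary traces

Let $\lambda_n=(\log n)^\gamma$ with $\gamma>1$. Then (CS) holds, but the conditions of Theorem 4(c) hold if and only if $\gamma>2$.

Indeed, for $2\le m<n$,
$$\frac1m-\frac1n\le\frac{\log(n/m)}m\le\frac{\lambda_n-\lambda_m}{m(\log m)^{\gamma-1}}.$$
So (3) holds with $g_1=1$ and $g_m=m^{-1}(\log m)^{1-\gamma}$, which is summable for $\gamma>2$. Conversely, (3) with $n=2m$ forces $g_m+g_{2m}\ge c\,m^{-1}(\log m)^{1-\gamma}$ for some $c>0$. This is not summable for $\gamma\le2$.
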